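# Clopen inversion sets and consistent digital segments in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A system of consistent digital segments joins any two points of $\mathbb Z^d$ by a monotone grid path, in such a way that subpaths of segments are segments and every segment can be prolonged. In the plane, these paths can stay within logarithmic distance of the Euclidean segments. For $d\ge3$, the known systems have linear error, and it has been an open problem whether this can be avoided.

We settle the problem for $d=3$ by constructing, for every $\varepsilon>0$, a system with error $O(N^{2/3+\varepsilon})$ on segments of length $N$. The main tool is the principle behind the continuous weak order of Gouveia and Santocanale: the closure of an open tuple is clopen.

## 1. Introduction

Straight segments are usually transferred to a grid by rounding. The result looks right, but two rounded segments may meet, part, and meet again. Luby [10], and later Chun et al. [5] and Christ et al. [4], studied how straight grid paths can be when this is forbidden.

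A system of *consistent digital segments* (CDS) assigns a set $S(p,q)$ to all $p,q\in\mathbb Z^d$, subject to five axioms.

- (S1) $S(p,q)$ is a path from $p$ to $q$ made of unit steps parallel to the axes.
- (S2) $S(p,q)=S(q,p)$.
- (S3) If $r\in S(p,q)$, then $S(p,r)\subseteq S(p,q)$.
- (S4) There is $r\notin S(p,q)$ with $S(p,q)\subseteq S(p,r)$.
- (S5) If $p_i=q_i$, then $r_i=p_i$ for all $r\in S(p,q)$.

The system has *error* $O(f(N))$ if the Hausdorff distance between $S(p,q)$ and the Euclidean segment $pq$ is $O(f(N))$, uniformly over all pairs with $\|p-q\|_1\le N$.

For $d=2$ the optimal error is $\Theta(\log N)$ [10, 5, 4]. In higher dimensions, logarithmic error is attainable for the segments with one fixed endpoint [5], and the planar construction extends to the segments whose directions lie in one orthant [4]. Chiu and Korman [2] determined when their extension of that construction gives a whole CDS, and all the resulting systems have linear error. They state as an open problem whether error $o(N)$ is possible for $d>2$ [2, §2.1]. The later accounts [3, 6] report no better construction, and we know of none. A lower bound $\Omega(\log^{1/(d-1)}N)$ is proved in [3].

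**Theorem.** *For every $\varepsilon>0$ there is a CDS on $\mathbb Z^3$ with error $O(N^{2/3+\varepsilon})$.*

The difficulty lies in gluing octants. The planar construction fixes a total order on $\mathbb Z$ and chooses each step according to the position of the current coordinate sum in this order. In space, two adjacent octants share the segments of each plane $v_3=\text{const}$, and they would read the order at $v_1+v_2+v_3$ and at $v_1+v_2-v_3$. Agreement forces the order to be invariant under translation by $2$, which is the obstruction found in [2].

We let just one of the two octants dictate the order on each piece of their common boundary. After separating even from odd steps, we are left with an interpolation problem. The points of each line of a planar system must be totally ordered, so that lines agree where they overlap, while horizontal and diagonal lines carry prescribed, unrelated orders.

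We solve it with the method of Gouveia and Santocanale [7]. They describe monotone paths by clopen tuples of pairwise data, and they compute a join by closing an open tuple over the subdivisions of each interval. We need only the two-valued case, which is classical for permutations [8]. The feature we exploit is that the closure on an interval depends on that interval alone. Closures taken separately on infinitely many overlapping lines therefore agree.

Section 2 collects facts on orders. Section 3 proves the interpolation theorem, and Section 4 constructs sequences to which it applies. Section 5 prescribes the segments parallel to coordinate planes, and Section 6 extends them to a CDS. Section 7 bounds the error.

## 2. Elementary facts on orders and inversions

A *cut* of a total order is an initial segment, possibly empty or full. A total order *refines* a real function $f$ if $s$ precedes $s'$ whenever $f(s)<f(s')$. For $f:\mathbb Z\to\mathbb R$, we write $<_f$ for the order that refines $f$ and breaks ties by the usual order of $\mathbb Z$.

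**Lemma 1.**

1. *The trace of a cut on a finite set $W$ is determined by its cardinality, and each of the cardinalities $0,\dots,|W|$ occurs.*
2. *If the order refines a bounded function $f$, then each cut lies between $\{f<\alpha\}$ and $\{f\le\alpha\}$ for some real $\alpha$.*

*Proof.* The traces are the initial segments of $W$. For the second claim, take the supremum of $f$ on the cut, or any $\alpha<\inf f$ if the cut is empty. ∎

Throughout, we fix a rational number $\delta\in(0,1/3)$ and put
$$E(n)=n^{1-\delta}\log^2(n+2).$$
A *window* of length $n$ is a set of $n$ consecutive integers. A set $X\subseteq\mathbb Z$ is *balanced*, with constant $C$, if there is $\rho$ such that
$$\big|\,|X\cap W|-\rho|W|\,\big|\le C\,E(|W|)$$
for every window $W$. An order on $\mathbb Z$ is balanced if its cuts are balanced with a common constant. This property survives reversing the order and transporting it by $s\mapsto-s$.

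Let $R$ be a set of pairs $(i,j)$, with $i<j$, in a chain. As in [7], $R$ is *closed* if it is transitive. It is *open* if $(i,k)\in R$ and $i<j<k$ imply $(i,j)\in R$ or $(j,k)\in R$. Unions of open sets are open. The *clopen* sets, those that are both closed and open, are exactly the inversion sets of total orders: the two conditions exclude the two cyclic orientations of a triple.

The closure $\operatorname{cl}(R)$ consists of the pairs $(i,k)$ admitting a subdivision $i=i_0<\dots<i_m=k$ with every $(i_r,i_{r+1})\in R$.

**Lemma 2** ([8, 7]). *If $R$ is open, then $\operatorname{cl}(R)$ is clopen.*

*Proof.* Take such a subdivision and let $i<j<k$. If $j$ is a subdivision point, then $(i,j)\in\operatorname{cl}(R)$. Otherwise $i_r<j<i_{r+1}$ for some $r$, and $R$ contains $(i_r,j)$ or $(j,i_{r+1})$. Accordingly, $\operatorname{cl}(R)$ contains $(i,j)$ or $(j,k)$. ∎

## 3. Coherent orders from open sets

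Fix bounded functions $\theta,\psi,\chi:\mathbb Z\to\mathbb R$ and a total order $\lhd$ on $\mathbb Z$ refining $\psi$.

For a cut $I$ of $<_\theta$, an *$I$-track* is a set $\{(k,l_k)\mid k\in\mathbb Z\}\subseteq\mathbb Z^2$ such that $l_{k+1}-l_k$ is $1$ for $k\in I$ and $0$ otherwise. It is *horizontal* if $I=\emptyset$ and *diagonal* if $I=\mathbb Z$. We view a track as a chain indexed by $k$.

A pair $(e,e')$ is *aligned* if it lies on a track, with $e$ to the left of $e'$. By Lemma 1, all tracks through $e$ and $e'$ coincide between these points. A family of total orders, one on each track, is *coherent* if any two tracks order their common points in the same way.

**Proposition 3.** *Let $R$ be a set of aligned pairs whose restriction to every track is open. The closures of these restrictions are the inversion sets of a coherent family.*

*Proof.* The closures are clopen by Lemma 2. Whether $(e,e')$ belongs to the closure depends only on the part of the track between $e$ and $e'$, and this part is independent of the track. ∎

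We want to pass from $\psi$ to $\chi$ through the functions
$$\lambda_\tau(k,l)=(1-\tau)\,\psi(k-l)+\tau\,\chi(k),\qquad 0\le\tau\le1,$$
letting $\tau$ grow with the slope of the track. We must ensure that two points never exchange places while they remain on a common track. Put
$$D_n(f)=\{f(s)-f(s')\mid |s-s'|\le n\}.$$
Let $\Gamma_n$ be the set of $\tau\in(0,1)$ such that $(1-\tau)d+\tau d'=0$ for some nonzero $d\in D_n(\psi)$ and $d'\in D_n(\chi)$.

**Definition 4.** A *schedule* is a map $t:\mathbb Z\to[0,1]$, nondecreasing along $<_\theta$, with the following properties.

- (T1) If $\chi(s)\ne\chi(s+1)$, then $t(s)=0$.
- (T2) Let $\tau\in\Gamma_n$. If $t$ takes both the value $0$ and a value greater than $\tau$ on a window of length $n$, then it takes the value $\tau$ there.

For a cut $I$, write $t(I)=\sup_{s\in I}t(s)$, with $t(\emptyset)=0$. Then $t(s)<t(I)$ implies $s\in I$, and $t(s)>t(I)$ implies $s\notin I$.

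**Lemma 5.** *Let $t$ be a schedule, and let $(e,e')$ lie both on an $I$-track and on an $I'$-track. The values of $\lambda_\tau(e)-\lambda_\tau(e')$ at $\tau=t(I)$ and at $\tau=t(I')$ do not have strictly opposite signs.*

*Proof.* Write $e=(k,l)$, $e'=(k',l')$, $n=k'-k$ and $W=\{k,\dots,k'-1\}$. The difference equals $(1-\tau)d+\tau d'$, where
$$d=\psi(k-l)-\psi(k'-l')\in D_n(\psi),\qquad d'=\chi(k)-\chi(k')\in D_n(\chi).$$
Suppose the signs are opposite, with $t(I)<t(I')$. Then $d,d'\neq0$, and the difference vanishes at some $\tau\in\Gamma_n$ with $t(I)<\tau<t(I')$.

Since $d'\ne0$, (T1) gives a zero of $t$ in $W$. Since $d\neq0$, some $s\in W$ lies outside $I'$, so $t(s)\ge t(I')>\tau$. By (T2), there is $s'\in W$ with $t(s')=\tau$. Hence $s'\in I'\setminus I$. This is impossible, because the two tracks coincide between $e$ and $e'$. ∎

**Theorem 6.** *If $t$ is a schedule, there is a coherent family such that:*

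1. *on horizontal tracks, points are ordered by applying $\lhd$ to $k-l$;*
2. *on diagonal tracks, points are ordered by applying $<_\chi$ to $k$;*
3. *on each $I$-track, the order refines $\lambda_{t(I)}$.*

*Proof.* Let $R_0$ and $R_1$ be the sets of inversions of the orders prescribed in (1) and (2). Let $R_2$ consist of the aligned pairs $(e,e')$ such that $\lambda_{t(I)}(e)>\lambda_{t(I)}(e')$ for at least one $I$-track through them. A track witnessing that a pair belongs to one of these sets also contains all the intermediate points. Hence each set is open on every track, and Proposition 3 applies to $R=R_0\cup R_1\cup R_2$.

Consider a pair $(e,e')$ on an $I$-track. Put $\Delta=\lambda_{t(I)}(e)-\lambda_{t(I)}(e')$, and let $W,d,d'$ be as in Lemma 5.

If the pair also lies on a diagonal track, then $d=0$, so $\Delta=t(I)\,d'$. If it also lies on a horizontal track, then $\Delta=(1-t(I))\,d$. The latter is clear when $t(I)=0$. When $t(I)>0$, the cut $I$ contains all zeros of $t$ and misses $W$, so $d'=0$ by (T1).

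Consequently, the horizontal pairs of $R_2$ belong to $R_0$, and its diagonal pairs belong to $R_1$. On horizontal and diagonal tracks, $R$ is therefore the prescribed inversion set, which is already closed. This proves (1) and (2).

On an $I$-track, every pair in $R$ has $\Delta\ge0$. For $R_0$ and $R_1$ this follows from the two formulas above, and for $R_2$ it is Lemma 5. Summing over subdivisions gives $\Delta\ge0$ for every pair in the closure. Conversely, each pair with $\Delta>0$ belongs to $R_2$. This proves (3). ∎

## 4. Sequences with few differences

A schedule will exist when $\psi$ and $\chi$ have few differences and $\theta$ fills its range quickly. We obtain such sequences by running a circle rotation along a slow walk.

The *shape* of $f$ on the window $\{s,\dots,s+n-1\}$ is the sequence $(f(s+i)-f(s))_{0\le i<n}$. We call $f$ *tame* if the number of its shapes is bounded by a polynomial in $n$. A *clock* is a tame map $\kappa:\mathbb Z\to\mathbb Z$ with increments in $\{0,1\}$ that takes each value a bounded number of times. If $f$ is tame and $\kappa$ is a clock, then $f\circ\kappa$ is tame and $D_n(f\circ\kappa)\subseteq D_n(f)$.

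*Walks.* Write a rational $\gamma\in(0,1)$ as $\mu/(\mu+\nu)$, with integers $\mu,\nu\ge4$. For each *scale* $j\ge1$, put
$$A_j=2^{\mu j},\qquad L_j=2^{\nu j},\qquad m_j=A_jL_j,$$
so that $A_j=m_j^\gamma$. Take independent variables $X_{j,r}$, with $r$ read modulo $m_j^2$, uniform on $\{A_j,\dots,2A_j-1\}$. Define
$$B_j(i)=\sum_{r\in\mathbb Z}\min\big(X_{j,r},\,(4A_j-|i-4A_jr|)^+\big),$$
$$w_j(s)=B_j\big(\lfloor s/L_j+\tfrac12\rfloor\big),\qquad w(s)=\sum_{j\ge1}\big(w_j(s)-w_j(0)\big).$$
The last sum has finitely many nonzero terms for each $s$. We call $w$ a *walk of exponent $\gamma$*.

At most two terms of $B_j(i)$ are nonzero, and the $r$-th term equals $X_{j,r}$ when $|i-4A_jr|\le2A_j$. It follows that $B_j$ is $1$-Lipschitz and that $0\le w_j<4A_j$. Moreover, $w_j$ has period $4m_j^3$. We also record:

(P) For fixed $j$ and $s$, the value $w_j(s)$ is one variable $X_{j,r}$ plus a function of a different variable of the same scale.

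Lemmas 7–9 hold for every outcome of the variables. The constants in Lemmas 7 and 8 depend only on $\mu$ and $\nu$.

**Lemma 7.** *The walk $w$ is $1$-Lipschitz, and it takes between $c_0n^\gamma$ and $C_0n^\gamma$ values on each window of length $n$, where $c_0>0$. The walk and all the subsums of its defining series are tame, with a common polynomial bound.*

*Proof.* We have $w_j(s)\ne w_j(s-1)$ only if $s$ is an odd multiple of $L_j/2$. These sets are disjoint for distinct $j$, so $w$ is $1$-Lipschitz.

For the upper bound, let $j$ be least with $m_j\ge n$. The scales below $j$ contribute $O(A_j)$ to the oscillation. The remaining scales change at most $2n/L_j+1\le2A_j+1$ times in total. Finally, $A_j=O(n^\gamma)$.

For the lower bound, a window of length at least $5m_j$ contains an interval $[4m_jr,\,4m_jr+m_j]$, across which $w_j$ rises by $A_j$. The lower scales contribute at most $4A_j/15$ in absolute value. The higher ones change only at multiples of $8L_j$, so they contribute at most $A_j/8$. Thus $w$ rises by at least $A_j/2$. Take the largest such $j$, and decrease $c_0$ to cover $n<5m_1$.

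For tameness, the scales with $L_j/2<n$ have a common period that is polynomial in $n$. All the other scales together change at most once in the window, by $\pm1$. ∎

*Folded rotations.* For an integer $M\ge1$, let $\eta_M$ be the quadratic irrational with continued fraction $[0;2M,1,1,\dots]$. Define $F_M:\mathbb R/\mathbb Z\to[0,M)$ by
$$F_M(\xi)=\min(i,\,2M-1-i)+(2M\xi-i),\qquad \xi\in[0,1),\quad i=\lfloor2M\xi\rfloor .$$
For $0\le\alpha\le M$, the set $U(\alpha)=\{F_M<\alpha\}$ is a union of at most three arcs, of total length $\alpha/M$. Put
$$f_{M,w}(s)=F_M(\eta_M\,w(s)).$$

**Lemma 8.** *Let $f=f_{M,w}$ and $n_0=(12M/c_0)^{1/\gamma}$.*

1. *$|f(s+1)-f(s)|<2$ for all $s$.*
2. *$|D_n(f)|=O(Mn^\gamma)$.*
3. *On each window of length $n\ge n_0$, $f$ meets every open subinterval of $[0,M]$ of length $2(n_0/n)^\gamma$.*
4. *$f$ is tame. The map $\kappa$ with $\kappa(0)=0$, whose increment at $s$ is $1$ if $f(s)<1$ and $0$ otherwise, is a clock.*

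We call this $\kappa$ the *clock of $f$*.

*Proof.* (1) Since $2M\eta_M<1$, the index $i$ changes by at most one modulo $2M$. So the integer part of $f$ changes by at most one.

(2) A difference of $f$ lies in $(-M,M)$, and it is determined modulo $1$ by the corresponding difference of $w$.

(3) Put $Q=c_0n^\gamma\ge12M$. The denominators $2M,2M+1,4M+1,\dots$ of the convergents of $\eta_M$ grow by factors at most $2$, so one of them, $q$, lies in $(Q/2,Q]$. Any $q$ consecutive multiples of $\eta_M$ are obtained from $q$ equally spaced points by displacements smaller than $1/q$. By Lemma 7, $\eta_Mw$ therefore meets every open arc of length $6/Q$ on the window. The given interval contains an integer-free open interval of length $(n_0/n)^\gamma=12M/Q$, whose preimage under $F_M$ contains such an arc.

(4) Fix the shape of $w$ on a window. As the initial value of $\eta_Mw$ runs around the circle, there are at most $2Mn$ sequences of indices $i$. Each determines the shapes of $f$ and $\kappa$. By (3), the set $\{f<1\}$ has bounded gaps. ∎

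**Lemma 9.** *Let $\theta=f_{M,w}$, with $w$ of exponent $\gamma$, and let $\chi$ factor through the clock of $\theta$. Suppose that $|D_n(\psi)|\,|D_n(\chi)|\le Cn^\beta$ for all $n\ge1$, where $0<\beta<\gamma$. If $M$ is large enough in terms of $C,\beta,\mu,\nu$, there is a schedule $t$ such that $t(s)=1$ whenever $\theta(s)\ge M-1$.*

*Proof.* For $\tau\in\Gamma=\bigcup_n\Gamma_n$, let $n(\tau)$ be least with $\tau\in\Gamma_{n(\tau)}$, and put
$$\ell_\tau=2\min\big(1,(n_0/n(\tau))^\gamma\big).$$
Since $|\Gamma_n|\le Cn^\beta$, we have
$$\sum_{\tau\in\Gamma}\ell_\tau\le2Cn_0^\beta+\sum_{i\ge0}2^{1-i\gamma}\,C\,(2^{i+1}n_0)^\beta=O(M^{\beta/\gamma}).$$
This is at most $M-2$ for large $M$. Put $r_\tau=1+\sum_{\tau'<\tau}\ell_{\tau'}$ and $J_\tau=(r_\tau,r_\tau+\ell_\tau)$. These intervals are disjoint, lie in $[1,M-1]$, and occur in the order of $\Gamma$.

Define $\varphi(r)=\sup(\{0\}\cup\{\tau\mid r_\tau<r\})$ for $r<M-1$, and $\varphi(r)=1$ otherwise. Then $\varphi$ is nondecreasing, vanishes on $[0,1)$, and equals $\tau$ on $J_\tau$. Let $t=\varphi\circ\theta$.

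If $\chi(s)\neq\chi(s+1)$, then $\theta(s)<1$, which gives (T1). For (T2), consider a window of length $n\ge n(\tau)$. If $n(\tau)\ge n_0$, then $\theta$ meets $J_\tau$ on it by Lemma 8(3). Otherwise $J_\tau$ has length $2$. The hypothesis of (T2) gives values of $\theta$ on both sides of $J_\tau$, and by Lemma 8(1), $\theta$ cannot jump over it. ∎

Randomness is used to equidistribute our sequences along all tracks at once. A *test* of length $n$ is a sequence $(v_k,\alpha_k)_{k=1}^n$ in $\mathbb Z\times[0,M]$ with $|v_{k+1}-v_k|\le1$. A family of tests is *admissible* if:

- for some $K$, no test repeats a value of $v_k$ more than $K$ times;
- the tests of length $n$ give only polynomially many sequences $(v_k-v_1,\lfloor n\alpha_k\rfloor)_k$.

We use two standard results. If $\eta$ is a quadratic irrational, the proportion of $A\ge2$ consecutive multiples of $\eta$ lying in an arc differs from the length of the arc by $O_\eta(\log A/A)$ [9, Ch. 2, Thm. 3.4]. A martingale with increments bounded by $c_i$ moves by more than $r$ with probability at most $2\exp(-r^2/(2\sum c_i^2))$ [1].

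**Proposition 10.** *Let $f=f_{M,w}$, with $w$ of exponent $\gamma\ge\delta$, and fix an admissible family of tests independent of $w$. Almost surely, both*
$$\#\{k\mid f(v_k)<\alpha_k\}\quad\text{and}\quad\#\{k\mid f(v_k)\le\alpha_k\}$$
*equal $\sum_k\alpha_k/M+O(E(n))$, uniformly over the family.*

*Proof.* Condition on the family, write $\eta=\eta_M$, and fix a large $n$. Call a scale $j$ *active* if $n^{1/3}\le m_j\le n$. Let $w'$ be the sum of the active $w_j$; it has a period at most $4n^3$. Condition also on the variables of the inactive scales. By Lemma 7, $w-w'$ has polynomially many shapes, and these do not depend on the active variables.

We first reduce to polynomially many events. For a test we can write
$$\eta w(v_k)=\eta w'(v_k)+\eta d_k+\xi,\qquad d_k=(w-w')(v_k)-(w-w')(v_1),$$
where $\xi$ does not depend on $k$. Round $\xi$ modulo $1$ to a multiple of $1/n$. For a lower bound, replace $U(\alpha_k)$ by $U(\lfloor n\alpha_k\rfloor/n)$, with its arcs shortened by $1/n$ at both ends. For an upper bound, use $U((\lfloor n\alpha_k\rfloor+1)/n)$, with its arcs lengthened likewise. Both counts then lie between two sums of the form
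$$Z=\sum_{k=1}^nY_k,\qquad Y_k=\mathbf 1[\eta w'(v_k)\in V_k],$$
where $V_k$ is a union of at most three arcs and $|V_k|=\alpha_k/M+O(1/n)$. The value $v_1$ matters only modulo the period of $w'$. Hence all these sums belong to a list of polynomial size that does not depend on the active variables.

Fix a sum in this list. By (P) and the discrepancy bound, for each active $j$,
$$\mathbb E\big[Y_k\mid\text{all variables of scales other than }j\big]=|V_k|+O(m_j^{-\delta}\log n).\tag{1}$$
Using the highest active scale gives $\mathbb EZ=\sum_k\alpha_k/M+O(n^{1-\delta}\log n)$.

Now reveal the active variables one at a time, from the highest scale down, and consider the conditional expectations of $Z$. Let $N_{j,r}$ be the number of terms $Y_k$ that involve $X_{j,r}$. The $v_k$ lie in a window shorter than the period $4m_j^3$, so $N_{j,r}\le8Km_j$. Also $\sum_rN_{j,r}\le2n$. Therefore $\sum_rN_{j,r}^2=O(nm_j)$.

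At the lowest active scale we have $m_j=O(n^{1/3})$, and we bound the increment due to $X_{j,r}$ by $N_{j,r}$. At any other active scale, the scale $j-1$ is still hidden, so (1) bounds the increment by $O(N_{j,r}\,m_j^{-\delta}\log n)$. Since $\delta<1/3$, the squares of these bounds add up to
$$O\Big(n^{4/3}+\sum_{j\text{ active}}n\,m_j^{1-2\delta}\log^2n\Big)=O(n^{2-2\delta}\log^2n).$$
Thus $|Z-\mathbb EZ|>E(n)$ has probability at most $2\exp(-c\log^2n)$ for some $c>0$. A union bound over the list and the Borel–Cantelli lemma give the claim for all large $n$. The remaining lengths are absorbed in the constant. ∎

**Corollary 11.** *Let $f$ be as in Proposition 10, and let $\kappa$ be a clock independent of $w$. Almost surely, all orders refining $f\circ\kappa$ are balanced, with a common constant.*

*Proof.* Use Lemma 1(2) and the tests $v_k=\kappa(s+k)$, $\alpha_k=\alpha$. ∎

## 5. Segments in dimension 2

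This section prescribes the paths lying in planes parallel to the coordinate planes of $\mathbb Z^3$.

Let $x,y,z$ be the unit vectors, and write $\bar g=-g$. Rank the six *directions* by
$$x\succ y\succ z\succ\bar z\succ\bar y\succ\bar x,$$
so that $g\succ h$ if and only if $\bar h\succ\bar g$. A step starting at $v$ is *even* or *odd* according to the parity of $v_1+v_2+v_3$.

An *octant* is a triple $(a,b,c)$ of directions on distinct axes, with $a\succ b\succ c$. A step from $v$ in one of these directions has *index* $k$ in the octant if $(a+b+c)\cdot v\in\{2k-1,2k\}$. Reversing a step changes its parity, and gives it index $-k$ in the opposite octant.

A *sector* is an ordered pair $(g,h)$ of directions on distinct axes. Its *free* steps are the odd ones if $g\succ h$, and the even ones otherwise. A *path of the sector* takes $g$ or $h$ at free steps, and $g$ at all other steps. Reversal carries these paths to those of the opposite sector $(\bar g,\bar h)$, and preserves freeness.

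The table lists one octant from each opposite pair, together with three sectors that it *owns*. Each of the twelve opposite pairs of sectors is represented exactly once. The last column defines sequences $\psi_i$ in terms of sequences $\theta_i,\chi_i$ that we choose next.

| $i$ | $(a,b,c)$ | owned at $a$ | owned at $b$ | owned at $c$ | $\psi_i(u)$ |
|---|---|---|---|---|---|
| 1 | $(x,y,z)$ | $(x,z)$ | $(y,x)$ | $(z,x)$ | $-\chi_4(u)$ |
| 2 | $(z,\bar y,\bar x)$ | $(z,\bar x)$ | $(\bar y,z)$ | $(\bar x,\bar y)$ | $\theta_1(-u)$ |
| 3 | $(y,\bar z,\bar x)$ | $(y,\bar x)$ | $(\bar z,y)$ | $(\bar x,y)$ | $\theta_1(-u)$ |
| 4 | $(y,z,\bar x)$ | $(y,z)$ | $(z,y)$ | $(\bar x,z)$ | $\chi_2(u)$ |

Take eight independent walks $\omega_i,\omega_i'$, for $1\le i\le4$. The walks $\omega_i'$ have exponent $\delta$, the walks $\omega_1,\omega_4$ have exponent $2/3$, and the walks $\omega_2,\omega_3$ have a rational exponent in $(2/3+\delta,1)$. Put
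$$\theta_i=f_{M_i,\omega_i},\qquad\chi_i=f_{1,\omega_i'}\circ\kappa_i,$$
where $\kappa_i$ is the clock of $\theta_i$.

**Lemma 12.** *The integers $M_i$ can be chosen, independently of the outcome of the walks, so that Lemma 9 gives a schedule for each triple $(\theta_i,\psi_i,\chi_i)$.*

*Proof.* We have $|D_n(\chi_i)|=O(n^\delta)$, with a constant independent of all the $M_i$. For $i=1,4$ we may therefore take $\beta=2\delta<2/3$, and this fixes $M_1$ and $M_4$. Now $|D_n(\theta_1)|=O(n^{2/3})$. For $i=2,3$ we take $\beta=2/3+\delta$, and this fixes $M_2$ and $M_3$. ∎

To each sector owned by octant $i$ we attach an order on $\mathbb Z$, according to its form:

- $(b,a)$ and $(c,a)$ receive $<_{\theta_i}$, and $(c,b)$ receives the reverse of $<_{\theta_i}$;
- $(a,c)$ receives $<_{\chi_i}$, and $(a,b)$ receives the reverse of $<_{\chi_i}$.

A *planar line* of an owned sector $(g,h)$ is a bi-infinite path of the sector in which the indices of the $h$-steps, computed in the owner, form a cut of the attached order. The planar lines of $(\bar g,\bar h)$ are the reverses of these paths. Equivalently, they are described by the indices in the opposite octant and by the attached order transported by $s\mapsto-s$. Every sector now has an order.

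Suppose that a listed octant has directions $g,h,h'$ and does not own $(g,h)$. Only two octants contain both $g$ and $h$, so the order of $(g,h)$ is read in the one with directions $g,h,\bar h'$. A step from $v$ of index $k$ has index
$$k-h'\cdot v\tag{2}$$
there. We call this its *foreign index* for $(g,h)$.

**Lemma 13.**

1. *In octant $i$, the order of the sector $(b,c)$ refines $\psi_i$.*
2. *If $q-p$ is a nonnegative combination of directions $g,h$ on distinct axes, some planar line of $(g,h)$ or $(h,g)$ runs through $p$ and then $q$.*

*Proof.* (1) For $i=1$, this sector is the sector $(a,b)$ of octant 4. For $i=4$, it is the sector $(a,c)$ of octant 2. For $i=2$ and $i=3$, it is opposite to the sectors $(b,a)$ and $(c,a)$ of octant 1, respectively. These give the last column of the table.

(2) Each step from $p$ to $q$ is free for exactly one of the two sectors. So either $(g,h)$ has enough free steps for the required $h$-steps, or $(h,g)$ has enough for the required $g$-steps. Lemma 1(1) provides the cut. ∎

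## 6. Segments in dimension 3

Fix a listed octant $(a,b,c)$ and drop the subscript $i$. Let $\lhd$ be the order of the sector $(b,c)$. By Lemmas 12 and 13(1), Theorem 6 gives a coherent family of orders on the tracks of $\theta$. We define three kinds of bi-infinite paths with steps $a,b,c$, called the *lines* of the octant.

**Definition 14.** Let $g\in\{a,c\}$. Let $(g,h)$ be the sector owned at $g$, and let $h'$ be the third direction. The sectors $(g,h)$ and $(g,h')$ have the same free steps.

A *$g$-line* is determined by a point on it, a cut $I$ of the order of $(g,h)$, and a cut $I'$ of the order of $(g,h')$. Its non-free steps are $g$. Its free step from $v$, of index $k$, is:

- $h$, if $k\in I$;
- $h'$, if $k\notin I$ and the foreign index $k-h\cdot v$ belongs to $I'$;
- $g$, otherwise.

The point and the cut $I$ determine $h\cdot v$ at every index, so this rule defines the path in both directions. From one free step to the next, $k-h\cdot v$ stays fixed after an $h$-step and increases by one otherwise. Hence:

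(F) The successive free steps other than $h$ have consecutive foreign indices.

**Definition 15.** Consider a bi-infinite path whose even steps are $a$ or $b$, and whose odd steps are $b$ or $c$. Represent its odd step of index $k$, starting at $v$, by the point $(k,\,a\cdot v)$. The path is a *$b$-line* if these points form a track, and the points representing $c$-steps form a cut of the order on that track.

The even step of index $k$ lies between the odd steps of indices $k$ and $k+1$. So the first condition says that the indices of the $a$-steps form a cut of $<_\theta$.

In the next two lemmas, $q-p=n_aa+n_bb+n_cc$ with nonnegative coefficients. All paths from $p$ to $q$ with steps $a,b,c$ have the same sequence of parities and indices. Let $N_0$ and $N_1$ be their numbers of even and odd steps.

**Lemma 16.** *Some line runs through $p$ and $q$. Two such lines of the same kind coincide between $p$ and $q$.*

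*Proof.* Consider $g$-lines through $p$, for $g\in\{a,c\}$. By Lemma 1(1), the number $n_h$ determines the positions of the $h$-steps before $q$. This determines the foreign indices of the other free steps, which are distinct by (F). The number $n_{h'}$ then determines the $h'$-steps. Suitable cuts exist whenever $n_h+n_{h'}$ is at most the number of free steps. This condition reads $n_a\ge N_0$ for $g=a$, and $n_c\ge N_1$ for $g=c$.

For $b$-lines through $p$, the number $n_a$ determines the $a$-steps, and hence the points representing the odd steps between $p$ and $q$. By coherence, the order of these points does not depend on the track. So $n_c$ determines the $c$-steps. Suitable cuts exist whenever $n_a\le N_0$ and $n_c\le N_1$.

The three conditions cover all cases. ∎

**Lemma 17.** *Two lines of different kinds through $p$ and $q$ coincide between these points.*

*Proof.* We consider only the steps between $p$ and $q$.

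For an $a$-line and a $b$-line, we must have $n_a=N_0$. On both lines, the even steps are then $a$ and the odd steps are $b$ or $c$. The points representing the odd steps of the $b$-line lie on a diagonal track. By coherence and Theorem 6(2), its $c$-steps have the $n_c$ least indices for $<_\chi$. The same holds on the $a$-line: either $(a,c)$ is owned and the $c$-steps are the least, or $(a,b)$ is owned and the $b$-steps are the greatest.

For a $c$-line and a $b$-line, we must have $n_c=N_1$. On both lines, the odd steps are $c$ and the even steps are $a$ or $b$. On the $b$-line, the $a$-steps have the $n_a$ least indices for $<_\theta$. The same holds on the $c$-line, whether $(c,a)$ or $(c,b)$ is owned.

For an $a$-line and a $c$-line, we must have $n_a=N_0$ and $n_c=N_1$. Both lines take $a$ at even steps and $c$ at odd steps. ∎

**Lemma 18.** *Every planar line of a sector formed by two of $a,b,c$ is a line of the octant.*

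*Proof.* In Definition 14, the choice $I'=\emptyset$ gives the planar lines of $(g,h)$. By (2), the choice $I=\emptyset$ gives those of $(g,h')$. This accounts for four sectors. The $b$-lines without $c$-steps are the planar lines of $(b,a)$. The $b$-lines with a horizontal track are the planar lines of $(b,c)$, by Theorem 6(1), since $k-a\cdot v$ is the foreign index for this sector. ∎

Define the lines of the four unlisted octants by reversal. Lemmas 16–18 carry over to them. Let $S(p,q)$ be the part from $p$ to $q$ of any line, of any octant, that runs through $p$ and then $q$.

**Theorem 19.** *The sets $S(p,q)$ are well defined and form a CDS on $\mathbb Z^3$.*

*Proof.* Lemmas 16 and 17 give existence, and uniqueness within an octant. Suppose that lines of two different octants run from $p$ to $q$. Then $q-p$ is a nonnegative combination of their common directions. If it is a multiple of a single direction, both paths are straight. Otherwise, Lemma 13(2) gives a planar line from $p$ to $q$, which is a line of both octants by Lemma 18. So the two octants give the same path.

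Axioms (S1) and (S5) hold because lines are monotone grid paths. Axiom (S2) holds because the reverse of a line is a line. For (S3), use the same line for $S(p,r)$ as for $S(p,q)$. For (S4), take the point following $q$ on that line. ∎

## 7. The error of the system

By Corollary 11, the orders of all sectors are almost surely balanced. It remains to treat the interpolated orders. We identify each track with $\mathbb Z$ through its first coordinate.

**Lemma 20.** *Almost surely, the orders on all tracks are balanced, with a common constant.*

*Proof.* Fix octant $i$, with schedule $t$. Consider an $I$-track $\{(k,l_k)\}$ and put $\tau=t(I)$. If $\tau=1$, the order refines $\chi_i$ and Corollary 11 applies.

Suppose that $\tau<1$. Then $I$ misses $\{\theta_i\ge M_i-1\}$, a set with bounded gaps by Lemma 8(3). Hence $u_k=k-l_k$ has increments in $\{0,1\}$, and takes each value a number of times that is bounded independently of the track.

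By the table,
$$\psi_i(u)=\sigma f(\kappa(\sigma'u)),\qquad f=f_{M,\omega},$$
where $\sigma,\sigma'\in\{\pm1\}$ and $\omega$ is a walk of another octant. The clock $\kappa$ is the identity if $\omega=\omega_1$, and is $\kappa_j$ if $\omega=\omega_j'$. In every case, $\omega$ is independent of the triple $(\theta_i,\chi_i,\kappa)$.

By Theorem 6(3), a cut of the track lies between $\{\lambda_\tau<\alpha\}$ and $\{\lambda_\tau\le\alpha\}$ for some $\alpha$. Let $G(r)$ be $\sigma(\alpha-\tau r)/(1-\tau)$, truncated to $[0,M]$, and put
$$v_k=\kappa(\sigma'u_k),\qquad\alpha_k=G(\chi_i(k)).$$
The cut if $\sigma=1$, or its complement if $\sigma=-1$, lies between $\{k\mid f(v_k)<\alpha_k\}$ and $\{k\mid f(v_k)\le\alpha_k\}$.

Consider the tests $(v_k,\alpha_k)$ arising from all windows, all tracks whose cut $I$ misses $\{\theta_i\ge M_i-1\}$, and all truncated affine functions $G$. This family is independent of $\omega$, and its multiplicities are bounded. We check the counting condition for admissibility.

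- Since $\theta_i$ is tame, the cuts $I$ have polynomially many traces on windows of length $n$, up to translation. Since $\kappa$ is tame, there are polynomially many sequences $(v_k)$, up to an additive constant.
- Fix one of the polynomially many shapes of $\chi_i$. Before truncation, $\alpha_k$ is an affine function of the $k$-th entry of this shape. The integers $\lfloor n\alpha_k\rfloor$ are determined by the position of its two coefficients relative to $O(n^2)$ lines in the plane. This leaves $O(n^4)$ possibilities.

By Proposition 10, the cut or its complement therefore has
$$\frac1M\sum_{k\in W}G(\chi_i(k))+O(E(|W|))$$
elements in each window $W$. Finally,
$$\sum_{k\in W}G(\chi_i(k))=\int_0^M\#\{k\in W\mid G(\chi_i(k))>r\}\,dr.$$
As $G$ is monotone, each set $\{G\circ\chi_i>r\}$ is a cut of $<_{\chi_i}$ or the complement of one. These sets are balanced with a common constant. So the integral equals $\rho|W|+O(E(|W|))$, with $\rho$ independent of $W$. ∎

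**Theorem 21.** *Almost surely, the CDS of Theorem 19 has error $O(N^{1-\delta}\log^2N)$.*

*Proof.* Fix an outcome for which the sector orders are balanced and Lemma 20 holds. We claim that each line has a vector $\rho\in\mathbb R^3$ such that any $n$ consecutive steps have displacement
$$n\rho+O(E(n)),\tag{3}$$
with a constant independent of the line. It suffices to treat the listed octants. The steps of each parity number $n/2+O(1)$ and have consecutive indices.

On a $g$-line with $g\in\{a,c\}$, the $h$-steps are selected by the balanced set $I$. If $I$ has density $\rho_1$, they number $\rho_1n/2+O(E(n))$. By (F), the foreign indices of the other free steps form a window. If $I'$ has density $\rho_2$, the $h'$-steps therefore number $\rho_2(1-\rho_1)n/2+O(E(n))$.

On a $b$-line, the $a$-steps are selected by a cut of $<_\theta$, and the $c$-steps by a cut of the track. Both sets are balanced. In each case the third direction takes the remaining steps, and (3) follows.

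Now let $S(p,q)$ have $N\ge1$ steps, and let $r_n$ be its point after $n$ steps. Applying (3) to $r_n-p$ and to $q-p$ gives
$$r_n=p+\frac nN(q-p)+O(E(N)).$$
Every point of the Euclidean segment is within distance $1$ of one of the points $p+\frac nN(q-p)$. The Hausdorff distance is thus $O(E(N))$. ∎

Choosing $\delta>1/3-\varepsilon$ proves the theorem of the introduction.

## 8. Conclusions

The five consistency axioms are compatible with sublinear error in $\mathbb Z^3$, with a saving of a power of $N$. Consistency holds for every outcome of the walks, and rests on the locality of the closure of an open set of inversions. Randomness serves only to bound the error.

Two questions remain open. First, we have not determined the optimal error in dimension three: a wide gap separates our bound from the lower bound $\Omega(\sqrt{\log N})$ of [3]. The exponent $2/3$ comes from Lemma 12, where the exponent of $\omega_1$ must exceed $2\delta$ and stay below $1-\delta$.

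Second, we have not settled the case $d\ge4$. Our construction uses the distribution of twelve sectors among four octants, and we do not know an analogue of it in higher dimensions.
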